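\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RC}{R_{\mathrm{C}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The Conditional Rate-Distortion-Perception Tradeoff\\ With Shared Randomness Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies lossy compression of a memoryless source when the distributions of the source and the reconstruction must agree conditioned on the encoder output. Salehkalaibar, Chen, Khisti, and Yu found a single-letter formula for the resulting rate-distortion-perception (RDP) function without shared randomness, and left the case with shared randomness open. We prove that this case has no computable solution. Even for finitely supported sources, squared error distortion, and perfect perception, no algorithm approximates the RDP function to within one bit, or any other fixed constant. In particular, there is no single-letter or finite-letter formula with computable cardinality bounds. We also give an exact multi-letter formula for all finite alphabet sources, and single-letter formulas when the rate of shared randomness is large or tends to zero. The proof of uncomputability views a code as a stationary controller of many noisy systems. The entropic polynomial Freiman--Ruzsa theorem is used to extract permutations from any good controller, which connects the problem to the undecidability theorem behind the refutation of the Aldous--Lyons conjecture.
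\end{abstract}

\section{Introduction}

The rate-distortion-perception (RDP) framework of Blau and Michaeli \cite{BM} asks that a reconstruction be both close to the source and distributed like it. When distributions are compared at the level of whole sequences, the optimal rate depends on how much randomness the encoder and the decoder share. This dependence was determined for perfect realism in \cite{Saldi,Wagner}. Qu, Chen, Yu, and Xu \cite{Qu} determined it at every perception level for squared error distortion and the squared quadratic Wasserstein distance. All these answers are single-letter.

In generative codecs such as \cite{Mentzer}, the discriminator also sees the compressed representation. Motivated by this, Salehkalaibar, Chen, Khisti, and Yu \cite{SCKY} compared the two distributions \emph{conditioned on the encoder output}. They obtained a single-letter formula without shared randomness, and posed the case with shared randomness as an open problem. The recent overview by Chen and Khisti \cite[Sec.~3.3]{CK} formulates that problem and records that a computable characterization is known only when no randomness is shared.

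Thus limited shared randomness and conditional perception each lead, separately, to a single-letter formula. We show that together they make the optimal rate uncomputable. The contributions are the following.
\begin{itemize}
\item For finite alphabet sources, we give an exact multi-letter formula (Theorem~\ref{thm:multi}) and single-letter formulas for large and for vanishing rates of shared randomness (Theorem~\ref{thm:ends}). The vanishing-rate limit can differ from the formula of \cite{SCKY}: one shared bit per block can save arbitrarily many bits per letter.
\item Our main result (Theorem~\ref{thm:main}) is that, under squared error distortion, no computable family of converse bounds is tight. Hence the RDP function cannot be approximated to within any fixed constant, and it has no finite-letter formula with computable cardinality bounds (Corollary~\ref{cor:main}).
\end{itemize}

Undecidability and uncomputability results are known for channels with memory \cite{EP}, for network coding and entropy regions \cite{Li,Yashfe}, and, in recent preprints, for quantum capacity \cite{Quantum} and the capacity of memoryless networks \cite{Gaussian}. The present problem has one encoder, one decoder, a noiseless link, a classical i.i.d.\ source, and no side information.

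Our proof rests on two deep theorems. One is the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky, and Vidick \cite{AL1,AL2}, which builds on \cite{MIP}. The other is the entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao \cite{PFR}, which was applied to channel coding in \cite{Abbe}.

Section~\ref{sec:form} states the problem. Section~\ref{sec:finite} gives the coding theorems, Section~\ref{sec:main} gives the main result, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

Notation: Logarithms are to base $2$, $H_b$ is the binary entropy function, $[a:b]=\{a,\ldots,b\}$, and $x\wedge y=\min\{x,y\}$. The $t$-th letter of a vector $A$ is $A(t)$. The \emph{mean law} of a random vector is the average of the laws of its letters. We use Marton's transportation inequality \cite{Marton} in the following form. If $\E[\KL(p_{A^n|\Omega}\|p^n)]\leq n\delta$, then $A^n$ can be coupled with a vector that has law $p^n$, is independent of $\Omega$, and differs from $A^n$ in at most $n\sqrt{\delta}$ letters in expectation.

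\section{Problem Formulation}\label{sec:form}

\subsection{System Model}

The source $X^n$ is i.i.d.\ with law $p_X$ on a finite set $\mathcal{X}$. The encoder and the decoder share a key $K$, uniform on a finite set $\mathcal{K}$ and independent of $X^n$. The encoder draws a word $M$ of a finite binary prefix code according to $p_{M|X^nK}$. The decoder draws $\hat{X}^n\in\mathcal{X}^n$ according to $p_{\hat{X}^n|MK}$.

The distortion measure $\Delta$ and the transport cost $c$ are nonnegative functions on $\mathcal{X}^2$ that vanish exactly on the diagonal. They are extended to sequences by summation. As in \cite{SCKY}, the perception measure $\phi(p,p')$ is the least expected cost $c$ of a coupling of $p$ and $p'$.

\subsection{Rate-Distortion-Perception Function}

\begin{definition}
The operational RDP function $\RC(D,P,C)$ is the infimum of $\frac1n\E[\mathrm{length}(M)]$ over all $n$ and all codes with
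\begin{align*}
\log|\mathcal{K}|\leq nC,\qquad
\E[\Delta(X^n,\hat{X}^n)]\leq nD,\qquad
\E[\phi(p_{X^n|M}(\cdot|M),p_{\hat{X}^n|M}(\cdot|M))]\leq nP.
\end{align*}
\end{definition}

This is the formulation of \cite{CK}, and $C=0$ is the case solved in \cite{SCKY}. Our results also hold for fixed-length codes. The constraint $P=0$ says that $p_{MX^n}=p_{M\hat{X}^n}$, whatever $c$ is. Sending a rational fraction $\theta$ of the letters without compression shows that
\begin{equation}\label{eq:share}
\RC((1-\theta)D,(1-\theta)P,(1-\theta)C)\leq \RC(D,P,C)+\theta\lceil\log|\mathcal{X}|\rceil .
\end{equation}

The informational RDP function is
\begin{align}
R(D,P,C)=\inf\;& H(X)-\tfrac1nH(X^n|U,V)\label{eq:info}\\
\text{s.t. }& X^n\text{ has mean law }p_X,\quad p_{UX^n}=p_{UY^n},\nonumber\\
& X^n\leftrightarrow(U,V)\leftrightarrow(Y^n,\hat{X}^n),\nonumber\\
& \max\{I(X^n;V|U),I(Y^n;V|U)\}\leq nC,\nonumber\\
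& \E[\Delta(X^n,\hat{X}^n)]\leq nD,\quad \E[c(Y^n,\hat{X}^n)]\leq nP.\nonumber
\end{align}
The infimum is over all $n$, all finite-valued $U,V$, and all $\mathcal{X}^n$-valued $X^n,Y^n,\hat{X}^n$. Here $H(X)$ is the entropy of $p_X$, and $X^n$ need not be i.i.d.

\section{Finite Alphabet Sources}\label{sec:finite}

\begin{theorem}\label{thm:multi}
For $D>0$, $P\geq0$, and $C>0$, we have $\RC(D,P,C)=R(D,P,C)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:multi}. The scheme uses a keyed superposition codebook, as in \cite{SC}, followed by transport steps that make the distribution constraints exact.
\end{IEEEproof}

To describe the extreme values of $C$, let
\[
R_{\mathrm{BM}}(D,P)=\min\{I(X;\hat{X}):\E[\Delta(X,\hat{X})]\leq D,\ \phi(p_X,p_{\hat{X}})\leq P\}
\]
be the function of Blau and Michaeli. With $X\sim p_X$ and $U$ finite-valued, let
\begin{align}
R_0(D,P)=\inf\;& I(X;U)\nonumber\\
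\text{s.t. }& X\leftrightarrow U\leftrightarrow(Y,\hat{X}),\quad \E[\Delta(X,\hat{X})]\leq D,\quad \E[c(Y,\hat{X})]\leq P,\nonumber\\
& p_{X|U}(\cdot|U)\text{ and }p_{Y|U}(\cdot|U)\text{ have the same law}.\label{eq:law}
\end{align}
Requiring the two random probability vectors in \eqref{eq:law} to be equal, rather than equal in law, gives the formula of \cite[Theorem~1]{SCKY} for $C=0$.

\begin{theorem}\label{thm:ends}
For $D>0$, $P\geq0$, and $C>0$,
\begin{equation}\label{eq:ends}
R_0(D,P)-C\leq\RC(D,P,C)\leq R_0(D,P).
\end{equation}
If moreover $C\geq H(X)$, then $\RC(D,P,C)=R_{\mathrm{BM}}(D,P)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:ends}.
\end{IEEEproof}

\begin{remark}
The jump at $C=0$ can be arbitrarily large. Let $X$ be a uniform vertex of the complete bipartite graph with $b$ vertices on each side, and let $\Delta$ be the graph distance. With a one-bit key, the encoder sends the side of every letter, with all sides flipped if $K=1$. The decoder outputs uniform vertices on the sides opposite to the true ones. This achieves $(D,P)=(1,0)$ at rate $1$.

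For $C=P=0$, the formula of \cite{SCKY} makes $X$ and $\hat{X}$ conditionally i.i.d., so they lie on the same side with probability at least $\frac12$. Distortion $1$ then forces $\Pr\{X=\hat{X}\}\geq\frac14$. By Fano's inequality, $\RC(1,0,0)\geq\frac14\log(2b)-1$.
\end{remark}

\section{Squared Error Distortion}\label{sec:main}

In this section $\mathcal{X}$ is a finite subset of a Euclidean space and $\Delta(x,\hat{x})=c(x,\hat{x})=\|x-\hat{x}\|^2$, so that $\phi=W_2^2$. An \emph{instance} consists of such a source, with rational coordinates and probabilities, and rational numbers $D>0$ and $C>0$.

\begin{theorem}\label{thm:main}
There is no algorithm that, given an instance and a rational number $R$, halts if and only if $\RC(D,0,C)>R$.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix an integer $a\geq1$. No algorithm does any of the following for all instances.
\begin{enumerate}
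\item Output a rational number within $a$ bits of $\RC(D,0,C)$.
\item Output a program $\min\{F_0(z):z\in[0,1]^d,\ F_1(z)\leq0,\ldots,F_m(z)\leq0\}$, with computable continuous functions $F_i$, whose value is within $a$ bits of $\RC(D,0,C)$.
\item Given also a rational $P>0$, output a rational number within $a$ bits of $\RC(D,P,C)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Grouping $b$ letters into one and multiplying $(D,P,C)$ by $b$ gives a new instance and multiplies $\RC$ by $b$. So 1) would allow us to enumerate lower bounds whose supremum is $\RC(D,0,C)$, contradicting Theorem~\ref{thm:main}. The same applies to 2), because grid searches give lower bounds converging to the value of such a program.

For 3), the decoder can transport its output to $p_{X^n|M}$, so Minkowski's inequality gives
\[
\RC((\sqrt{D}+\sqrt{P})^2,0,C)\leq\RC(D,P,C)\leq\RC(D,0,C).
\]
By \eqref{eq:share}, $\RC(D,0,C)=\sup_{P>0}\RC(D,P,C)$, and we conclude as before.
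\end{IEEEproof}

\begin{remark}
Part 2) covers every minimization of entropies and mutual informations under Markov chain, marginal, information, and expectation constraints, provided that the number of letters and the alphabet sizes can be computed from the instance. In particular, no computable truncation of \eqref{eq:info} is always within one bit of the answer.
\end{remark}

The idea behind Theorem~\ref{thm:main} is as follows. When $P=0$, the vectors $\hat{X}^n$ and $X^n$ have the same law given $M$. Hence $\hat{X}^n\to K\to X^n$ is one step of a stationary Markov chain whose state passes through a memory of $nC$ bits. For a suitable source, this chain must control $n$ copies of a prescribed noisy system while keeping their joint entropy low.

A \emph{plant} is a map $\Psi:\mathcal{S}\times\mathcal{N}\times\mathcal{A}\to\mathcal{S}$, where the sets of states, noise values, and actions are finite and $\Psi(s,\nu,a)\neq s$ always. It acts on vectors letter by letter.

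\begin{definition}
Let $\pi$ be a law on $\mathcal{S}$ and let $h>0$.
\begin{enumerate}
\item The pair $(\pi,h)$ is \emph{sustainable} if there are random vectors $S',N,A$ of some length $n$, with $N$ uniform and independent of $S'$, such that $S=\Psi(S',N,A)$ has the same law as $S'$, has mean law $\pi$, and satisfies $H(S)\leq nh$.
\item A \emph{run} consists of a finite-valued seed $\Omega$ and uniform vectors $N_0,\ldots,N_{T-1}\in\mathcal{N}^n$, all independent, and states $S_{j+1}=\Psi(S_j,N_j,A_j)$. Here $S_0$ is a function of $\Omega$, and $A_j$ is a function of $(\Omega,N_0,\ldots,N_j)$. The pair $(\pi,h)$ is \emph{$(\epsilon,T)$-sustainable} if there is a run in which, for every $j\in[1:T]$, $H(S_j|\Omega)\leq n(h+\epsilon)$ and the mean law of $S_j$ is within total variation distance $\epsilon$ of $\pi$.
\end{enumerate}
\end{definition}

A \emph{test} consists of a finite set $\Sigma$, a ball $\mathcal{W}$ of positive integer radius about the identity $1$ in the free group on $\Sigma$, and a family of \emph{accepted} subsets of $\mathcal{W}$. Permutations $\sigma=(\sigma_s)_{s\in\Sigma}$ of $[1:n]$ define an action $w\mapsto\sigma_w$ of the free group. A point $t$ \emph{passes} if $\{w\in\mathcal{W}:\sigma_wt=t\}$ is accepted. The test is \emph{satisfiable} if every point passes in some finite action. It is \emph{robustly unsatisfiable} if, for some $\delta>0$, at least a fraction $\delta$ of the points fail in every finite action.

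\begin{fact}[Bowen, Chapman, Lubotzky, and Vidick \cite{AL1,AL2}]\label{fact:AL}
From a Turing machine one can compute a test that is satisfiable if the machine halts, and robustly unsatisfiable otherwise.
\end{fact}

This is the second main theorem of \cite{AL1} combined with the main theorem of \cite{AL2}. There a test draws one of finitely many challenges at random. We accept a subset when it passes all challenges of positive probability.

\begin{proposition}\label{prop:plant}
From a test, an even integer $q\geq4$, and an integer $k\geq1$, one can compute a plant, a rational $h>0$, an integer $T$, and a set $\mathcal{Q}$ of laws on $\mathcal{S}$ defined by rational linear inequalities, with the following properties.
\begin{enumerate}
\item If the test is satisfiable, then some $(\pi^*,h)$ is sustainable and $\mathcal{Q}$ contains every law within total variation distance $1/k$ of $\pi^*$.
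\item If the test is robustly unsatisfiable, then for some $(q,k)$ no pair $(\pi,h)$ with $\pi\in\mathcal{Q}$ is $(1/k,T)$-sustainable.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendices~\ref{app:rigid} and~\ref{app:plant}. Although the controller sees everything, rare erasures force it to behave like several separate encoders. A single entropy bound then forces these encoders to permute coordinates.
\end{IEEEproof}

\begin{proposition}\label{prop:embed}
From a plant, a rational $h>0$, an integer $r\geq4$, and a rational law $\pi$ of full support, one can compute an instance such that $\Gamma=\RC(D,0,C)-H(\pi)-r$ has the following properties.
\begin{enumerate}
\item There is a rational $\theta>0$, computable from the plant and $r$, such that $\Gamma\leq1/r^2$ whenever $\pi\geq(1-\theta)\pi^*$ for a sustainable pair $(\pi^*,h)$.
\item For every plant, $h$, $\epsilon>0$, and $T$, there is an $r$ such that, for all $\pi$, the inequality $\Gamma<3/r^2$ implies that $(\pi,h)$ is $(\epsilon,T)$-sustainable.
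\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:embed}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Suppose that the algorithm exists. Given a Turing machine, compute the test of Fact~\ref{fact:AL}. For each triple $(q,k,r)$, compute the objects in the two propositions and put $\theta'=\theta\wedge\frac1k$. List the finitely many full-support laws $\pi\in\mathcal{Q}$ whose entries are multiples of $1/\lceil|\mathcal{S}|/\theta'\rceil$. For each of them, run the algorithm on its instance with a rational $R$ satisfying $1/r^2\leq R-H(\pi)-r\leq2/r^2$. Process all triples in parallel, and stop when all computations for one triple have halted.

If the machine halts, take $\pi^*$ from Proposition~\ref{prop:plant}. Rounding the entries of $(1-\theta')\pi^*$ strictly upward and assigning the remaining mass to one state gives a listed law $\pi\geq(1-\theta')\pi^*$. It has $\Gamma\leq1/r^2$. This holds for every triple, so we never stop.

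If the machine does not halt, choose $(q,k)$ by Proposition~\ref{prop:plant} and then $r$ by Proposition~\ref{prop:embed} with $\epsilon=1/k$. Every listed law has $\Gamma\geq3/r^2$, so we stop. The non-halting machines are therefore recursively enumerable, which is false.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

With shared randomness, the conditional RDP function has single-letter descriptions at both ends of the range of key rates, but it is uncomputable in between, even under squared error distortion. The characterizations in \cite{SCKY} and \cite{Qu} therefore have no computable common extension. The result concerns algorithms that must work for all instances, and our sources have unbounded dimension. It does not exclude explicit solutions for particular sources, and we do not know whether it holds in a fixed dimension.

\appendices

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

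\underline{\textit{Achievability}}: Take a feasible point of \eqref{eq:info} with value $R$, and let $\epsilon>0$. Concatenate many independent copies of it, permute all positions by one uniform permutation, and append that permutation to $U$. Feasibility and the value are preserved. The new source vector is exchangeable, and its type concentrates at $p_X$. We may therefore assume that $X^n$ can be coupled with an i.i.d.\ vector from which it differs in an expected fraction at most $\epsilon$ of the letters. Since $H(X^n)\leq nH(X)$, we also have $I(X^n;U,V)\leq nR$.

Treat $X^n,Y^n,\hat{X}^n$ as single symbols $\mathbf{X},\mathbf{Y},\hat{\mathbf{X}}$. Generate a random superposition codebook $u^b(m_1)$, $v^b(m_1,m_2,k)$ of length $b$ from $p_{UV}$. The rates of $m_1,m_2,k$ are $I(\mathbf{X};U)+\epsilon$, $I(\mathbf{X};V|U)+\epsilon$, and $nC+\epsilon$. Draw $M=(M_1,M_2)$ and $K$ uniformly, and send the selected codewords through the memoryless channel $p_{\mathbf{X}|UV}p_{\mathbf{Y}\hat{\mathbf{X}}|UV}$.

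By the soft covering lemma and its conditional version \cite{Cuff}, the following hold as $b\to\infty$, with errors measured in expected total variation. The law of $\mathbf{X}^b$ given $K$ approaches $p_{\mathbf{X}}^b$. The laws of $\mathbf{X}^b$ and $\mathbf{Y}^b$ given $M$ both approach $p^b_{\mathbf{X}|U}(\cdot|u^b(M_1))$. The distortion and the cost obey the law of large numbers. Fix a codebook for which all these errors are at most $\epsilon$.

Using only $(K,\mathbf{X}^b)$ and fresh randomness, generate a vector $X^*$ that has law $p_X^{nb}$, is independent of $K$, and differs from $\mathbf{X}^b$ in an expected fraction $O(\epsilon)$ of the letters. Use $p_{M|X^*K}$ as the encoder.

The decoder draws $(\mathbf{Y}^b,\hat{\mathbf{X}}^b)$ given $(M,K)$. Using only $(M,\mathbf{Y}^b)$ and fresh randomness, it changes an expected fraction $O(\epsilon)$ of the letters of $\mathbf{Y}^b$ to obtain $Y^*$ with $p_{Y^*|M}=p_{X^*|M}$. It outputs $Y^*$ at the changed positions and $\hat{\mathbf{X}}^b$ elsewhere. The distortion per letter is at most $D+O(\epsilon)$. The coupling of $Y^*$ with the output shows that the perception loss is at most $P+\epsilon$, and that it is zero if $P=0$. Applying \eqref{eq:share} and letting $\epsilon\to0$ gives $\RC(D,P,C)\leq R$.

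\underline{\textit{Converse}}: Given a code, take $U=M$ and $V=K$. Generate $Y^n$ from $(M,\hat{X}^n)$ by an optimal coupling of $p_{X^n|M}$ and $p_{\hat{X}^n|M}$. All constraints in \eqref{eq:info} hold, and
$\E[\mathrm{length}(M)]\geq I(X^n;M|K)=nH(X)-H(X^n|M,K)$.

\section{Proof of Theorem~\ref{thm:ends}}\label{app:ends}

\underline{\textit{Upper bound in \eqref{eq:ends}}}: Take a feasible point for $R_0$. By \eqref{eq:law}, for every $J$ there are $U_1,\ldots,U_J$, each with law $p_U$, such that $p_{Y|U}(\cdot|U_j)=p_{X|U}(\cdot|U_{j-1})$ for $j\geq2$. In \eqref{eq:info}, let the first auxiliary variable consist of $n$ independent copies of this sequence, and let $V$ be uniform on $[1:J]$.

Given $V=j$, draw the letters $X(t)$ independently from $p_{X|U}(\cdot|U_j(t))$. If $j\geq2$, draw $(Y(t),\hat{X}(t))$ from $p_{Y\hat{X}|U}(\cdot|U_j(t))$. If $j=1$, draw $Y(t)=\hat{X}(t)$ from $p_{X|U}(\cdot|U_J(t))$. After averaging over $V$, the conditional laws of $X^n$ and $Y^n$ agree. The value is $I(X;U)$, the cost is at most $P$, and the distortion is at most $D+O(1/J)$. The key constraint holds once $nC\geq\log J$. Now use Theorem~\ref{thm:multi} and \eqref{eq:share}, and let $J\to\infty$.

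\underline{\textit{Lower bound in \eqref{eq:ends}}}: Take a feasible point of \eqref{eq:info}. Since $p_{UX^n}=p_{UY^n}$, we can extend it, conditionally on $U$, to a Markov chain
\[
V_-\leftrightarrow Y^n\leftrightarrow V\leftrightarrow X^n\leftrightarrow V_+
\]
in which $(U,V_-,Y^n,V)$ and $(U,V,X^n,V_+)$ have the same law. Generate $\hat{X}^n$ from $(U,V,Y^n)$. Let $t$ be an independent uniform index, and let $U^*=(U,V_-,V,V_+,t)$.

The posterior of $X(t)$ given $U^*$ is a function of $(U,V,V_+,t)$, and that of $Y(t)$ is the same function of $(U,V_-,V,t)$. Hence $(U^*,X(t),Y(t),\hat{X}(t))$ is feasible for $R_0$. Finally,
\[
nH(X(t)|U^*)\geq H(X^n|U,V,V_+)\geq H(X^n|U,V)-I(X^n;V_+|U)\geq H(X^n|U,V)-nC.
\]

\underline{\textit{Large key rate}}: The value in \eqref{eq:info} is at least $I(X(t);\hat{X}(t))$, and $Y(t)\sim p_X$. So $R(D,P,C)\geq R_{\mathrm{BM}}(D,P)$. For $C\geq H(X)$, equality is attained with $n=1$, $U$ constant, and $V=(Y,\hat{X})$, where $\hat{X}$ attains $R_{\mathrm{BM}}$ and $Y\sim p_X$ is generated from $\hat{X}$ by an optimal coupling.

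\section{An Entropy Test for Permutations}\label{app:rigid}

Throughout this appendix we consider a sequence of systems, each with its own length $n$. A quantity is $o(n)$ if its ratio to $n$ tends to zero along the sequence. Each system has a finite-valued seed $\Omega$. All laws and information quantities are conditioned on $\Omega$, and all constructions may depend on it. Estimates are averaged over $\Omega$. We omit $\Omega$ from the notation.

We first prove two lemmas. The first is an entropic form of the connection between linearity testing and the Freiman--Ruzsa problem found in \cite{Sam}. For random vectors over $\F$, let $d[A;B]=H(A'+B')-\frac12H(A)-\frac12H(B)$, where $A',B'$ are independent copies of $A,B$. We use two results.
\begin{itemize}
\item The entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}, \cite[Lemma~A.2]{PFR}: with $\Xi=A+B$,
\[
\textstyle\sum_z p_\Xi(z)\,d[(A|\Xi=z);(B|\Xi=z)]\leq3I(A;B)+2H(\Xi)-H(A)-H(B).
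\]
\item The entropic polynomial Freiman--Ruzsa theorem \cite[Theorem~1.8]{PFR}: there is a subspace $\mathcal{H}$ with $d[A;U_{\mathcal{H}}]\leq11\,d[A;B]$, where $U_{\mathcal{H}}$ is uniform on $\mathcal{H}$.
\end{itemize}

\begin{lemma}\label{lem:linear}
Let $\zeta=(\xi,\eta)$ and $\zeta'=(\xi',\eta')$ take values in $\F^n\times\F^n$, with $\xi$ and $\xi'$ uniform. Suppose that $I(\zeta;\zeta')=o(n)$ and $H(\zeta+\zeta')\leq n+o(n)$. Then there are a random matrix $L$ and a random vector $b$ such that $\eta=L\xi+b$ and $I(L,b;\zeta)=o(n)$.
\end{lemma}
\begin{IEEEproof}
Put $\Xi=\zeta+\zeta'$. Then $I(\Xi;\zeta)=H(\Xi)-H(\zeta'|\zeta)=o(n)$. The two results above give a subspace $\mathcal{H}$, determined by $\Xi$, such that $d[(\zeta|\Xi);U_{\mathcal{H}}]$ is $o(n)$ on average. For any $A$,
\[
d[A;U_{\mathcal{H}}]=H(A\bmod\mathcal{H})+\tfrac12(\dim\mathcal{H}-H(A))\geq\tfrac12H(A\bmod\mathcal{H}).
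\]
Hence $\E[\dim\mathcal{H}]\leq H(\zeta)+o(n)\leq n+o(n)$, where we used $H(\zeta)\leq H(\Xi)+I(\zeta;\zeta')$. Also, $\Xi^*=(\Xi,\zeta\bmod\mathcal{H})$ satisfies $I(\Xi^*;\zeta)=o(n)$.

Let $\mathcal{H}_1$ be the projection of $\mathcal{H}$ on the first factor, and let $\mathcal{H}_0=\{y:(0,y)\in\mathcal{H}\}$. Then $\E[\dim\mathcal{H}_1]\geq H(\xi|\Xi^*)=n-o(n)$, so $\E[\dim\mathcal{H}_0]=o(n)$. Choose $L$, as a function of $\mathcal{H}$, with $(x,Lx)\in\mathcal{H}$ for all $x\in\mathcal{H}_1$. Given $\Xi^*$, the vector $b=\eta+L\xi$ lies in a known coset of $\mathcal{H}_0$. Therefore $I(L,b;\zeta)\leq I(\Xi^*;\zeta)+H(b|\Xi^*)=o(n)$.
\end{IEEEproof}

Write $L[A,E]$ for the submatrix of $L$ with rows in $A$ and columns in $E$. A set has \emph{density} $\alpha$ if it contains each index independently with probability $\alpha$. The proof of the next lemma reveals a small random set of variables, in the spirit of the pinning argument of \cite{Montanari}.

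\begin{lemma}\label{lem:perm}
Let $L$ be a random $n\times n$ matrix over $\F$. Put $\varphi(\alpha,\beta)=\frac1n\E[\rank L[A,E]]$, where $A,E$ have densities $\alpha,\beta$ and $A,E,L$ are independent. Suppose that $\varphi(1,1)\to1$ and that, for a fixed $\beta_0\in(0,\frac12]$, $\varphi(\alpha,\beta_0)\leq\alpha\beta_0+o(1)$ uniformly in $\alpha$. Then $\E[\min_Q\rank(L+Q)]=o(n)$, where $Q$ ranges over permutation matrices.
\end{lemma}
\begin{IEEEproof}
Consider $2n$ labeled vectors: the rows of $L$ and the unit vectors. Select each row with probability $\alpha$ and each unit vector with probability $\gamma$. Let $\mathcal{V}$ be the span of the selected vectors. Then
\[
\Phi(\alpha,\gamma):=\tfrac1n\E[\dim\mathcal{V}]=\gamma+\varphi(\alpha,1-\gamma).
\]
If every vector is given its own selection probability, $\E[\dim\mathcal{V}]$ is multilinear. Its mixed derivative for two distinct labels is minus the probability that the two vectors are equal and nonzero modulo the span of the other selected vectors. In particular, $\varphi$ is concave in each variable. For $\beta\geq\beta_0$ this gives
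$\alpha\beta\varphi(1,1)\leq\varphi(\alpha,\beta)\leq(\beta/\beta_0)\varphi(\alpha,\beta_0)$.
So $\Phi\to\alpha+\gamma-\alpha\gamma$ uniformly for $\gamma\leq\frac12$.

For each nonzero coset of $\mathcal{V}$, let $x$ and $y$ be the numbers of rows and of unit vectors in it. Only unselected vectors lie in such cosets. The description of the derivatives therefore gives
\begin{equation}\label{eq:cosets}
\tfrac1n\E\Big[\sum_{\text{cosets}}\big(xy-x(x-1)-y(y-1)\big)\Big]
=-(1-\alpha)(1-\gamma)\Phi_{\alpha\gamma}+(1-\alpha)^2\Phi_{\alpha\alpha}+(1-\gamma)^2\Phi_{\gamma\gamma}.
\end{equation}
Each summand is an integer not exceeding $1-\frac12(x-1)^2-\frac12(y-1)^2$, so it is at most $\one\{x=y=1\}$.

Fix $\epsilon\in(0,\frac12)$, and draw $(\alpha,\gamma)$ from a smooth density with compact support in $(0,\epsilon)^2$. Integration by parts lets us pass to the limit on the right side of \eqref{eq:cosets}, whose average is thus at least $1-2\epsilon-o(1)$. The cosets with $x=y=1$ match distinct rows with distinct unit vectors. Extend this matching to a permutation matrix $Q$. Every matched row of $L+Q$ lies in $\mathcal{V}$. Since $\E[\dim\mathcal{V}]\leq2\epsilon n$, we get $\E[\rank(L+Q)]\leq4\epsilon n+o(n)$. Now let $\epsilon\to0$.
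\end{IEEEproof}

We now define the entropy test. Fix $\Sigma$, $\mathcal{W}$, and an even $q\geq4$, and let
\[
\mathcal{I}=\{(w,s,c):s\in\Sigma,\ w\in\mathcal{W},\ ws\in\mathcal{W},\ c\in[1:q]\}.
\]
There is one \emph{party} $g$ for each element of $\{0\}\cup\Sigma\cup\mathcal{I}$. It has an input $\xi_g$ and an output $\eta_g$. The inputs are uniform and independent of each other and of $\Omega$. For $g\neq0$, both $\xi_g$ and $\eta_g$ lie in $\F^n$. Party $0$ has input $Z\in[1:q]^n$, and its output consists of vectors $W_w\in[1:q]^n$ for $w\in\mathcal{W}\setminus\{1\}$. Put $W_1=Z$.

Let $U_{w,c}\in\F^n$ be the indicator vector of $\{t:W_w(t)=c\}$. For $i=(w,s,c)\in\mathcal{I}$, define the \emph{checks}
\begin{equation}\label{eq:checks}
B_i=\xi_i+\xi_s+U_{w,c},\qquad B_i'=\eta_i+\eta_s+U_{ws,c}.
\end{equation}
An action $\sigma$ on $[1:n]$ gives the outputs
\begin{equation}\label{eq:honest}
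W_w=Z\circ\sigma_w,\qquad\eta_s=\xi_s\circ\sigma_s,\qquad\eta_{(w,s,c)}=\xi_{(w,s,c)}\circ\sigma_s .
\end{equation}
For these outputs $B_i'=B_i\circ\sigma_s$, so $H(B,B')=|\mathcal{I}|n$. The next lemma is an approximate converse.

\begin{lemma}\label{lem:rigid}
Suppose that $H(\eta_g|\xi_g)=o(n)$ for every party $g$, and that $H(B,B')\leq|\mathcal{I}|n+o(n)$. Then there is a random action $\sigma$ on $[1:n]$ such that $I(\sigma;Z)=o(n)$ and
\[
\E\big[|\{t:W_w(t)\neq Z(\sigma_wt)\}|\big]=o(n),\qquad w\in\mathcal{W}.
\]
\end{lemma}
\begin{IEEEproof}
Write $\zeta_g=(\xi_g,\eta_g)$, and let $\zeta$ be the collection of all these pairs. The inputs $(\xi_i)_{i\in\mathcal{I}}$ can be recovered from $B$, $(\xi_s)_{s\in\Sigma}$, and $\zeta_0$. Thus $H(B)\geq|\mathcal{I}|n-o(n)$, and $H(B'|B)=o(n)$.

\emph{1) The outputs of the parties $g\neq0$ are affine.} Fix $i=(w,s,c)$. Let $\Upsilon$ consist of $Z$ and the sums $\xi_{i'}+\xi_{s'}$ for all $i'=(w',s',c')\neq i$. It is independent of $(\xi_i,\xi_s)$, so $I(\Upsilon;\zeta_i,\zeta_s)=o(n)$. Since $(\Upsilon,\eta_0,\xi_i+\xi_s)$ determines $B$,
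\[
H(\eta_i+\eta_s|\xi_i+\xi_s)\leq I(\Upsilon;\zeta_i,\zeta_s)+H(\eta_0|Z)+H(B'|B)=o(n).
\]
Also $I(\zeta_i;\zeta_s)=o(n)$. Lemma~\ref{lem:linear} now gives $\eta_g=L_g\xi_g+b_g$ for every $g\neq0$.

Draw each $(L_g,b_g)$ from its conditional law given $\zeta_g$, independently of everything else. Let $\Pi$ be the collection of these pairs. Then
\begin{equation}\label{eq:side}
I(\Pi;\zeta)=o(n).
\end{equation}
So any set of inputs has entropy within $o(n)$ of its maximum, given $\Pi$ and the pairs $\zeta_g$ of the remaining parties. Call a variable \emph{negligible} if its entropy given $\Pi$ is $o(n)$. Adding a fixed number of negligible variables to $\Pi$ preserves \eqref{eq:side}. We also use the following observation: if a variable $\Xi$ determines a matrix $L$, then
\begin{equation}\label{eq:kernel}
H(x|\Xi)\leq H(Lx|\Xi)+\E[\dim\ker L].
\end{equation}

\emph{2) The matrices $L_s$ transport the vectors $U_{w,c}$.} By \eqref{eq:checks}, $B_i'=L_iB_i+b_i+b_s+y_i$, where
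\[
y_i=(L_i+L_s)\xi_s+L_iU_{w,c}+U_{ws,c}.
\]
Hence $H(y_i|\Pi,B)=o(n)$. Given $(\Pi,(\xi_s)_s,\zeta_0)$, the vector $B$ has the same entropy as $(\xi_i)_i$, which is $|\mathcal{I}|n-o(n)$. So $I(B;\Pi,y_i)=o(n)$, and $y_i$ is negligible.

Applying \eqref{eq:kernel} to $\xi_s$ with $\Xi=(\Pi,\zeta_0)$ gives $\E[\rank(L_i+L_s)]=o(n)$. It follows that
\begin{equation}\label{eq:transport}
U_{ws,c}+L_sU_{w,c}=y_i+(L_i+L_s)(\xi_s+U_{w,c})
\end{equation}
is negligible. Add all the vectors \eqref{eq:transport} to $\Pi$.

\emph{3) Each $L_s$ is close to a permutation matrix.} Sum \eqref{eq:transport} over $c\leq q/2$ with $w=s^{-1}$. This shows that the uniform vector $\sum_{c\leq q/2}U_{1,c}$ lies in a coset of the image of $L_s$ determined by $\Pi$. By \eqref{eq:side}, $\E[\rank L_s]=n-o(n)$.

For odd $c$, put $E=\{t:Z(t)\in\{c,c+1\}\}$ and $F=\{t:W_s(t)\in\{c,c+1\}\}$. The $q/2$ sets $F$ partition $[1:n]$, so we can fix $c$ with $\E[|F|]\leq2n/q$. Adding \eqref{eq:transport} for $c$ and $c+1$, with $w=1$, shows that $(\Pi,E)$ determines $F$.

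The vector $U_{s,c}$ vanishes outside $F$, and $U_{1,c}$ vanishes outside $E$. Hence $(\Pi,E)$ determines $L_s[F^{\mathsf{c}},E]x$, where $x$ is the restriction of $U_{1,c}$ to $E$. By \eqref{eq:side}, $H(x|\Pi,E)\geq\E[|E|]-o(n)$. Thus \eqref{eq:kernel} gives $\E[\rank L_s[F^{\mathsf{c}},E]]=o(n)$. For an independent set $A$ of density $\alpha$,
\[
\E[\rank L_s[A,E]]\leq\E[|A\cap F|]+o(n)\leq\tfrac2q\alpha n+o(n).
\]
By Marton's inequality, changing $o(n)$ elements in expectation turns $E$ into a set of density $2/q$ that is independent of $(\Omega,\Pi)$. Each change alters the rank by at most one. Lemma~\ref{lem:perm}, with $\beta_0=2/q$, gives a permutation $\sigma_s$ determined by $L_s$ whose matrix $Q_s:x\mapsto x\circ\sigma_s$ satisfies $\E[\rank(L_s+Q_s)]=o(n)$.

\emph{4) Identification of $W_w$.} The vectors $U_{ws,c}+Q_sU_{w,c}$ are negligible, and so are their images under $Q_s^{-1}$. By induction on the length of $w$, the sum of $U_{w,c}$ and the indicator vector of $\{t:Z(\sigma_wt)=c\}$ is negligible. Add all these sums to $\Pi$.

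Now $\Pi$ determines the set $\mathcal{T}=\{t:W_w(t)\neq Z(\sigma_wt)\}$. For each $t\in\mathcal{T}$, it confines $Z(\sigma_wt)$ to two values. Hence $\E[|\mathcal{T}|]\log(q/2)\leq I(\Pi;Z)=o(n)$. Finally, $\sigma$ is a function of $\Pi$, so $I(\sigma;Z)=o(n)$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:plant}}\label{app:plant}

\subsection{Construction}

Renumber the parties of Appendix~\ref{app:rigid} as $1,\ldots,m$. Put $\rho=1/k$, $\Lambda=k^2$, $T_0=m\Lambda+2$, $T=3T_0$, and $\kappa=m(|\mathcal{W}|+1)\rho$.

A \emph{record} holds one letter of the input and one letter of the output of each party. Each of these $2m$ entries may be replaced by an erasure symbol. A state consists of records in positions $0,\ldots,m\Lambda$, a register of $2|\mathcal{I}|$ check bits, and a parity bit. Positions $(g-1)\Lambda+1,\ldots,g\Lambda$ form \emph{stage} $g$.

A noise value consists of an input letter and a number in $[1:k]$ for each party. An action consists of an output letter and a flag for each party. One update does the following.
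\begin{enumerate}
\item The check register receives the bits \eqref{eq:checks} computed from the last record, or zeros if that record contains an erasure. The last record is discarded.
\item Every other record advances one position. In the record entering stage $g$, the input of party $g$ is erased if the $g$-th noise number equals $1$. The output of party $g$ is erased if the $g$-th flag is set.
\item The new inputs and outputs are written in position $0$, and the parity bit is flipped.
\end{enumerate}

The \emph{view} $V_j$ is the collection of all input entries of $S_j$, erased or not. For $j\geq T_0$ it is a function of the noise alone, and its letters are i.i.d.\ with a computable entropy $h_0$. Choose a rational $h$ with
\[
0<h-h_0-|\mathcal{I}|-H_b(\kappa\wedge\tfrac12)\leq\rho.
\]
Call an unerased record \emph{rejected} if its set $\{w:W_w=Z\}$ is not accepted by the test. Let $\mathcal{Q}$ be the set of laws under which the last record contains an erasure with probability at most $\kappa+\rho$, and the record in position $0$ is rejected with probability at most $|\mathcal{W}|/q+\rho$.

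\subsection{Satisfiable Tests}

Take an action on $[1:n]$ in which every point passes. By taking disjoint copies, we can make $n$ as large as we wish. Use the outputs \eqref{eq:honest}, and erase an output letter exactly when one of the input letters that it copies is erased. Give all letters the same uniform initial parity. Then $S_{T_0}$ and $S_{T_0+1}$ have the same law.

The last record of a letter contains an erasure with probability at most $\kappa$. The set $\{w:W_w(t)=Z(t)\}$ differs from $\{w:\sigma_wt=t\}$ with probability at most $|\mathcal{W}|/q$. So the mean law $\pi^*$ lies in $\mathcal{Q}$ with the required margin.

All records are functions of the view. The check register is a function of the checks computed without erasures and of the set of letters with erasures. Thus
\[
H(S_{T_0})\leq n\big(h_0+|\mathcal{I}|+H_b(\kappa\wedge\tfrac12)\big)+1,
\]
which is at most $nh$ for large $n$. This proves part 1).

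\subsection{Robustly Unsatisfiable Tests}

Let $\delta$ be the constant of the test, and fix $q>2|\mathcal{W}|/\delta$. Suppose that, for every $k$, some $(\pi,h)$ with $\pi\in\mathcal{Q}$ is $(1/k,T)$-sustainable. We consider the corresponding runs as $k\to\infty$. The number of parties and their alphabets stay fixed. For $j\in[T_0:T]$,
\begin{equation}\label{eq:excess}
H(S_j|\Omega,V_j)\leq|\mathcal{I}|n+o(n).
\end{equation}

Let \emph{batch} $\tau$ be the $n$ records created from $(N_\tau,A_\tau)$, with inputs $\xi^\tau$ and original outputs $\eta^\tau$. It occupies position $p$ in $S_{\tau+1+p}$, and its checks appear in $S_{\tau+T_0}$. We consider the $\Lambda$ batches $\tau\in[T_0:T_0+\Lambda-1]$. In each of them, an expected fraction at most $\kappa+2\rho=o(1)$ of the letters ever suffer an erasure.

Let $\Omega_\tau$ consist of $(\Omega,N_0,\ldots,N_\tau)$ with $\xi^\tau$ removed. Then $\xi^\tau$ is independent of $\Omega_\tau$, and $\eta^\tau$ is a function of $(\Omega_\tau,\xi^\tau)$. We show that some batch satisfies the hypotheses of Lemma~\ref{lem:rigid} with seed $\Omega_\tau$.

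\emph{1) The checks have low entropy.} Let $(B,B')$ be computed from $(\xi^\tau,\eta^\tau)$ without erasures. The view $V_{\tau+T_0}$ depends only on noise drawn after step $\tau$, so it is independent of $(\Omega,B,B')$. Moreover, $(B,B')$ differs from the check register of $S_{\tau+T_0}$ in $o(n)$ letters in expectation. Fano's inequality and \eqref{eq:excess} give
\[
H(B,B'|\Omega_\tau)\leq H(B,B'|\Omega)=H(B,B'|\Omega,V_{\tau+T_0})\leq|\mathcal{I}|n+o(n).
\]

\emph{2) Little is remembered about erased inputs.} Fix a party $g$. Let $E_\tau$ be the set of letters at which $\xi_g^\tau$ is erased, and let $\chi_\tau$ be the erased values. Let $O_\tau$ be the output entries of the other parties in batch $\tau$, as stored during stage $g$. Writing $\xi^\tau_{-g}$ for the inputs of the other parties, define
\[
\lambda_{\tau,g}=I\big(\chi_\tau;O_\tau\,\big|\,\Omega_\tau,\ \xi^\tau_{-g},\ E_\tau,\ (\xi_g^\tau(t))_{t\notin E_\tau}\big).
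\]
At some time $j\in[T_0:T]$, our $\Lambda$ batches fill stage $g$. Let $\Xi$ consist of $\Omega$ and all the noise except the values $\chi_\tau$ of these batches. It determines $V_j$, so
\[
H(S_j|\Omega,V_j)\geq H(S_j|\Xi)\geq\sum_\tau I(\chi_\tau;S_j|\Xi,(\chi_{\tau'})_{\tau'<\tau})\geq\sum_\tau\lambda_{\tau,g}.
\]
For the last step, note that $O_\tau$ is part of $S_j$, that $(\Xi,(\chi_{\tau'})_{\tau'<\tau})$ determines the variables conditioned on in $\lambda_{\tau,g}$, and that $\chi_\tau$ is uniform under either conditioning. Summing over $g$ and using \eqref{eq:excess}, we find a batch with $\lambda_{\tau,g}=O(n/\Lambda)$ for all $g$. Fix it, and drop the index $\tau$ except on $\Omega_\tau$.

\emph{3) Each output depends only on its own input.} The set $E$ has density $\rho$. It is drawn after $O$ has been fixed, so it is independent of $(\Omega_\tau,\xi,O)$. Expand $\lambda_g$ by the chain rule over $t\in E$. Since the input letters are independent, removing later letters from the conditioning cannot increase any term. Thus
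\[
\lambda_g\geq\rho\sum_{t=1}^nI(\xi_g(t);O|\Omega_\tau,\xi_{-g},\xi_g(1),\ldots,\xi_g(t-1))=\rho I(\xi_g;O|\Omega_\tau,\xi_{-g}).
\]
We have $\rho\Lambda=k\to\infty$ and $H(\eta_{-g}|O)=o(n)$. Hence $I(\xi_g;\eta_{-g}|\Omega_\tau,\xi_{-g})=o(n)$ for every $g$. Using the independence of the inputs again,
\[
H(\eta_g|\Omega_\tau,\xi_g)=I(\eta_g;\xi_{-g}|\Omega_\tau,\xi_g)\leq\sum_{g'\neq g}I(\eta_g;\xi_{g'}|\Omega_\tau,\xi_{-g'})=o(n).
\]

\emph{4) Contradiction.} Lemma~\ref{lem:rigid} gives an action $\sigma$. By Marton's inequality, $Z$ differs in $o(n)$ letters, in expectation, from a uniform vector $Z^*$ independent of $\sigma$. So $W_w(t)=Z^*(\sigma_wt)$ for all $w$ outside $o(n)$ positions in expectation. For a uniform $t$, the sets $\{w:W_w(t)=Z(t)\}$ and $\{w:\sigma_wt=t\}$ therefore differ with probability at most $|\mathcal{W}|/q+o(1)$.

The first set is rejected with probability at most $|\mathcal{W}|/q+2\rho$. Thus the expected fraction of failing points of $\sigma$ is at most $2|\mathcal{W}|/q+o(1)$. This is less than $\delta$ for large $k$, a contradiction. Part 2) follows.

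\section{Proof of Proposition~\ref{prop:embed}}\label{app:embed}

\subsection{Construction}

Put $\ell=r^3$ and $\mathcal{J}=\{0,1\}^{\ell-r}\times\{0,1\}^r$. A source letter is $X=(S,G,N,\Theta)$, with independent components. Here $S\sim\pi$, $N$ is uniform on $\mathcal{N}$, and $\Theta$ is a uniform map $\mathcal{S}\to\mathcal{J}$. The component $G$ is a uniform map $\{0,1\}^{\ell-r}\to\{0,1\}^r$, which we identify with its graph in $\mathcal{J}$.

Call $s$ a \emph{successor} of $X$ if $s=\Psi(S,N,a)$ for some action $a$. For a second letter $Y=(S',G',N',\Theta')$, say that $X$ \emph{follows} $Y$ if $S$ is a successor of $Y$ and $\Theta'(S)\in G$. Informally, making $X$ follow $Y$ costs $r$ bits of rate, and it costs $\ell$ bits of key for each value that $S$ may take. Define vectors indexed by $\mathcal{S}\times\mathcal{J}$:
\begin{align*}
\psi_1(X)_{s,j}&=\one\{S=s\}\big(\one\{j\in G\}-2^{-r}\big),\\
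\psi_2(X)_{s,j}&=\one\{s\text{ is a successor of }X\}\big(\one\{\Theta(s)=j\}-2^{-\ell}\big).
\end{align*}
Since $|G|=2^{\ell-r}$,
\begin{equation}\label{eq:follow}
\langle\psi_1(X),\psi_2(Y)\rangle=\one\{S\text{ is a successor of }Y\}\big(\one\{\Theta'(S)\in G\}-2^{-r}\big).
\end{equation}
Identify $X$ with the rational point $\psi(X)=(\psi_1(X)+r\psi_2(X),\,2^{-r}\mathbf{e}_X)$. The unit vector $\mathbf{e}_X\in\mathbb{R}^{\mathcal{X}}$ only serves to make $\psi$ injective. Set
\[
C=h+\ell,\qquad D=2\E[\|\psi(X)\|^2]-2r(1-2^{-r}).
\]
The vectors $\psi_1(X)$ and $\psi_2(X)$ have disjoint supports, so $\|\psi(X)\|^2\geq2^{\ell-r}(1-2^{-r})>r$. In particular, $D>0$. For vectors $X^n,Y^n$ of mean law $p_X$, the distortion constraint is equivalent to
\begin{equation}\label{eq:corr}
\frac1{nr}\sum_{t=1}^n\E[\langle\psi(X(t)),\psi(Y(t))\rangle]\geq1-2^{-r}.
\end{equation}

\subsection{Achievability}

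Let $\theta=1/(r^2\lceil\log|\mathcal{X}|\rceil)$, and write $\pi=(1-\theta)\pi^*+\theta\pi'$. Let $S^n=\Psi(S'^n,N'^n,A^n)$ show that $(\pi^*,h)$ is sustainable. By taking independent copies, assume that $n\theta/(1-\theta)$ is an integer.

Complete $(S'^n,N'^n)$ to $Y^n$ with independent uniform $G'^n$ and $\Theta'^n$. Let $J(t)$ be the value of the map $\Theta'(t)$ at $S(t)$, and let $V=(S^n,J^n)$. Complete $S^n$ to $X^n$ by drawing $N^n$ and $\Theta^n$ uniformly, and each $G(t)$ uniformly subject to $J(t)\in G(t)$. The vector $J^n$ is uniform and independent of $S^n$, so the same holds for $G^n$. Hence $X^n$ and $Y^n$ have the same law.

Moreover, $X^n\leftrightarrow V\leftrightarrow Y^n$ and $H(V)\leq nC$. Given $V$, both $\psi_2(X(t))$ and $\psi_1(Y(t))$ have mean zero, and $X(t)$ follows $Y(t)$. So \eqref{eq:corr} holds by \eqref{eq:follow}.

Append $n\theta/(1-\theta)$ independent letters, with $S\sim\pi'$ and the other components uniform, that are common to the two vectors. Let $U$ consist of these letters. The mean law becomes $p_X$, and \eqref{eq:corr} still holds because $\|\psi\|^2>r$. With $\hat{X}=Y$, this is a feasible point of \eqref{eq:info}. Its value is
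\[
H(X)-(1-\theta)\big(H(X)-H(\pi)-r\big)\leq H(\pi)+r+1/r^2.
\]
Theorem~\ref{thm:multi} gives part 1).

\subsection{Converse}

We first record an inequality.

\begin{lemma}\label{lem:DV}
Let $\mu$ be a law on a set of size $2^b$, let $\mu_0$ be the uniform law, and let $\|z\|_\infty\leq1$. Then
\[
\langle\mu-\mu_0,z\rangle\leq\tfrac2b\KL(\mu\|\mu_0)+b2^{-b/2}\|z\|^2.
\]
\end{lemma}
\begin{IEEEproof}
Put $\lambda=b/2$. The Gibbs variational inequality gives $\lambda\langle\mu,z\rangle\leq\KL(\mu\|\mu_0)+\log\langle\mu_0,2^{\lambda z}\rangle$. Now use $2^{\lambda x}\leq1+\lambda x\ln2+\frac12(\lambda x\ln2)^22^\lambda$ for $|x|\leq1$, and $\log(1+y)\leq y/\ln2$.
\end{IEEEproof}

Fix the plant, $h$, $\epsilon$, and $T$, and let $r$ be large. Implied constants depend only on the plant and $h$. The symbol $\omega$ denotes quantities that are $O(r^{-p})$ for every $p$, uniformly over $\pi$ and the code.

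Suppose that $\Gamma<3/r^2$, and take a code of rate less than $H(\pi)+r+3/r^2$. By concatenation, assume that $n\geq r^2$. Write $Y^n=\hat{X}^n$. Then $p_{MX^n}=p_{MY^n}$, and $X^n,Y^n$ are independent given $(M,K)$.

Let $t$ be a uniform index. Let $\alpha$ and $\beta$ be the conditional laws of $X(t)$ and $Y(t)$ given $(M,K,t)$. Write $\alpha(s)$ and $\beta(s)$ for the probabilities of the state component. For $\alpha(s)>0$, let $v_s$ be the probability under $\alpha\times\beta$ that $X$ does not follow $Y$, given $S=s$. Let $d_s$ be the divergence of the law of $G$ given $S=s$, under $\alpha$, from the uniform law. Put
\[
e_s=d_s-r+2rv_s+2^{1-r}.
\]
We will show that the following four quantities are small:
\begin{gather*}
v=\E\Big[\sum_s\alpha(s)v_s\Big],\qquad e=\E\Big[\sum_s\alpha(s)e_s\Big],\qquad u=H(S(t)|M,K,t),\\
\delta=\log|\mathcal{N}|+|\mathcal{S}|\ell-\tfrac1nH(N^n,\Theta^n|S^n,G^n,M,K).
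\end{gather*}
We repeatedly use Fano's inequality with the bound $H_b(x)\leq rx+2^{1-r}$.

\emph{1) Estimates for one state.} Call $j\in\mathcal{J}$ \emph{heavy} if $\alpha(j\in G|S=s)\geq\frac34$, and let $m_s$ be the number of heavy points. Heavy points have distinct first coordinates. By independence, the point $j=(i,y)$ most likely to lie in $G$ does so with probability at least $1-v_s$. The corresponding entry $G(i)$ has entropy at most $2rv_s+2^{1-r}$. Each further heavy point gives an entry of entropy at most $1+r/4\leq r/2$. Therefore
\begin{equation}\label{eq:heavy}
e_s\geq\tfrac r2\max\{m_s-1,0\}\geq0.
\end{equation}
Under $\beta$, the point $\Theta'(s)$ is heavy except with probability at most $4v_s$. With \eqref{eq:heavy}, this gives
\begin{equation}\label{eq:table}
H_\beta(\Theta'(s))\leq 8\ell v_s+e_s+2^{1-r}=:f_s.
\end{equation}

\emph{2) The rate constraint.} By subadditivity of entropy,
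\[
\tfrac1nI(X^n;M,K)\geq H(\pi)-u+\E\Big[\sum_s\alpha(s)d_s\Big]+\delta.
\]
The left side is at most the rate of the code. Hence
\begin{equation}\label{eq:rate}
\delta+e\leq u+2rv+3/r^2+\omega.
\end{equation}

\emph{3) The distortion constraint.} Since $Y^n$ is i.i.d.,
\[
\E[\KL(\beta\|p_X)]\leq\tfrac1nI(Y^n;M,K)=O(\ell).
\]
Let $z_{s,i}$ be the law of $G'(i)$ given $S'=s$, under $\beta$, minus the uniform law. By Pinsker's inequality,
\begin{equation}\label{eq:pinsker}
\E[\|\E_\beta\psi_1\|^2]\leq\E\Big[\sum_{s,i}\beta(s)\|z_{s,i}\|^2\Big]=O(\ell).
\end{equation}
Also $\|\E_\beta\psi_2\|^2\leq|\mathcal{S}|$. Up to an error $\omega$, the left side of \eqref{eq:corr} is the expectation of
\[
\langle\E_\alpha\psi_1,\E_\beta\psi_2\rangle+\tfrac1r\langle\E_\alpha\psi_1,\E_\beta\psi_1\rangle+\langle\E_\alpha\psi_2,\E_\beta\psi_1+r\E_\beta\psi_2\rangle.
\]
By \eqref{eq:follow}, the first term contributes at most $1-v$.

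For the second term, apply Lemma~\ref{lem:DV} with $b=r$ and $z=z_{s,i}$ to the law of $G(i)$ given $S=s$. Sum over $(s,i)$ with weights $\alpha(s)\beta(s)$. By \eqref{eq:pinsker}, the contribution is at most
\[
\frac2{r^2}\E\Big[\sum_s\alpha(s)\beta(s)d_s\Big]+\omega\leq\frac{2v}r+\frac{2e}{r^2}+\omega.
\]
Here we used $d_s\leq r+e_s$ and the fact that $X$ cannot follow $Y$ when $S=S'$.

For the third term, the vector $z=(\E_\beta\psi_1+r\E_\beta\psi_2)/(2r)$ has entries in $[-1,1]$, and $\E[\|z\|^2]=O(\ell)$. Condition on $(S,N)$ under $\alpha$. For each successor $s$, apply Lemma~\ref{lem:DV} with $b=\ell$ to the law of $\Theta(s)$ and the part of $z$ indexed by $s$. The divergences sum to at most $\delta$ on average. So this term contributes at most $4r\delta/\ell+\omega=4\delta/r^2+\omega$.

Substituting the three bounds in \eqref{eq:corr} gives
\begin{equation}\label{eq:dist}
v\leq8(\delta+e)/r^2+\omega.
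\end{equation}
For large $r$, \eqref{eq:rate} and \eqref{eq:dist} imply
\begin{equation}\label{eq:small}
\delta+e\leq2u+O(r^{-2}).
\end{equation}

\emph{4) The key constraint.} Put $\iota_s=\ell-H_\beta(\Theta'(s))\geq0$, and let $s_0$ maximize $\alpha(s)$. By \eqref{eq:table}, $\iota_{s_0}\geq\ell-|\mathcal{S}|\alpha(s_0)f_{s_0}$, and $\iota_s\geq\alpha(s)(\ell-f_s)$ for the other states with $\alpha(s)>0$. For large $r$, Fano's inequality gives $u\leq2r\E[1-\alpha(s_0)]+\omega$. Therefore
\begin{equation}\label{eq:iota}
\E\Big[\sum_s\iota_s\Big]\geq\ell+\tfrac12r^2u-|\mathcal{S}|(8\ell v+e)-\omega.
\end{equation}
The conditional perception constraint gives
\[
H(\Theta'^n|S'^n,N'^n,M)=H(\Theta^n|S^n,N^n,M)\geq n(|\mathcal{S}|\ell-\delta).
\]
Put $I_0=\frac1nI(S'^n,N'^n;S^n|M)$. By the chain rule and data processing,
\[
h+\ell\geq\tfrac1nI(S'^n,N'^n;K|M)+\tfrac1nI(\Theta'^n;K|S'^n,N'^n,M)\geq I_0+\E\Big[\sum_s\iota_s\Big]-\delta.
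\]
With \eqref{eq:dist}--\eqref{eq:iota}, this becomes $I_0+\frac12r^2u\leq h+O(ru)+O(1/r)$. For large $r$ we conclude that
\begin{equation}\label{eq:final}
I_0\leq h+O(1/r),\qquad u,\ \delta,\ v=O(r^{-2}).
\end{equation}

\emph{5) Construction of a run.} We have $H(N'^n|S'^n,M)=H(N^n|S^n,M)\geq n(\log|\mathcal{N}|-\delta)$. By Marton's inequality, we can generate from $(M,S'^n,N'^n)$ a uniform vector $N^*$, independent of $(M,S'^n)$, that differs from $N'^n$ in an expected fraction $O(1/r)$ of the letters. Then $I(S'^n,N^*;S^n|M)\leq nI_0$. Outside an expected fraction $O(1/r)$ of the letters, $S(t)=\Psi(S'(t),N^*(t),a)$ for some action $a$.

The strong functional representation lemma \cite{LEG} states that, for finite-valued $A$ and $B$, one can write $B$ as a function of $A$ and an independent finite-valued seed $\Xi$ with
\[
H(B|\Xi)\leq I(A;B)+\log(I(A;B)+1)+4.
\]
Apply it for each value of $M$, and let $\Xi$ collect the seeds. By \eqref{eq:final}, Jensen's inequality, and $n\geq r^2$,
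\[
S^n=F(M,\Xi,S'^n,N^*),\qquad H(S^n|M,\Xi)\leq n(h+O(1/r)),
\]
where $F$ is a function and $\Xi$ is independent of $(M,S'^n,N^*)$.

Draw $(M,\tilde{S}_0)$ with the law of $(M,S'^n)$. Using independent copies $\Xi_j$ of $\Xi$ and independent uniform noise vectors $N_j$, set $\tilde{S}_{j+1}=F(M,\Xi_j,\tilde{S}_j,N_j)$. Since $(M,S^n)$ and $(M,S'^n)$ have the same law, every $(M,\tilde{S}_j)$ has that law. With $\Omega=(M,\tilde{S}_0,\Xi_0,\ldots,\Xi_{T-1})$, each $\tilde{S}_j$ thus has mean law $\pi$ and satisfies $H(\tilde{S}_j|\Omega)\leq n(h+O(1/r))$.

Choose $A_j(t)$ to produce the transition from $\tilde{S}_j(t)$ to $\tilde{S}_{j+1}(t)$ under $N_j(t)$ whenever this is possible. The run started at $S_0=\tilde{S}_0$ differs from $\tilde{S}_j$ in an expected fraction $O(T/r)$ of the letters, for each $j\leq T$. By Fano's inequality, $(\pi,h)$ is $(\epsilon,T)$-sustainable once $r$ is large enough. The required size of $r$ does not depend on $\pi$ or on the code. This proves part 2).

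\begin{thebibliography}{99}

\bibitem{BM} Y.~Blau and T.~Michaeli, ``Rethinking lossy compression: The rate-distortion-perception tradeoff,'' in \emph{Proc. ICML}, 2019, pp. 675--685.

\bibitem{Saldi} N.~Saldi, T.~Linder, and S.~Y\"uksel, ``Output constrained lossy source coding with limited common randomness,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, pp. 4984--4998, 2015.

\bibitem{Wagner} A.~B. Wagner, ``The rate-distortion-perception tradeoff: The role of common randomness,'' arXiv:2202.04147.

\bibitem{Qu} X.~Qu, J.~Chen, L.~Yu, and X.~Xu, ``Rate-distortion-perception theory for the quadratic Wasserstein space,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, no.~11, pp. 8247--8261, 2025.

\bibitem{Mentzer} F.~Mentzer, G.~Toderici, M.~Tschannen, and E.~Agustsson, ``High-fidelity generative image compression,'' in \emph{Proc. NeurIPS}, 2020.

\bibitem{SCKY} S.~Salehkalaibar, J.~Chen, A.~Khisti, and W.~Yu, ``Rate-distortion-perception tradeoff based on the conditional-distribution perception measure,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~12, pp. 8432--8454, 2024.

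\bibitem{CK} J.~Chen and A.~Khisti, ``An overview of rate-distortion-perception theory,'' arXiv:2609.15580.

\bibitem{EP} D.~Elkouss and D.~P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' \emph{Nature Commun.}, vol.~9, 2018.

\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.

\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.

\bibitem{Quantum} ``The uncomputability of quantum capacity,'' arXiv:2612.19998.

\bibitem{Gaussian} ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.

\bibitem{AL1} L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick, ``The Aldous--Lyons conjecture I: Subgroup tests,'' arXiv:2408.00110.

\bibitem{AL2} L.~Bowen, M.~Chapman, and T.~Vidick, ``The Aldous--Lyons conjecture II: Undecidability,'' arXiv:2501.00173.

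\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen, ``$\mathrm{MIP}^*=\mathrm{RE}$,'' arXiv:2001.04383.

\bibitem{PFR} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, no.~2, pp. 515--549, 2025.

\bibitem{Abbe} E.~Abbe, C.~Sandon, V.~Shashkov, and M.~Viazovska, ``Polynomial Freiman-Ruzsa, Reed-Muller codes and Shannon capacity,'' arXiv:2411.13493.

\bibitem{Marton} K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~32, no.~3, pp. 445--446, 1986.

\bibitem{SC} C.~Schieler and P.~Cuff, ``Rate-distortion theory for secrecy systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~12, pp. 7584--7605, 2014.

\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7071--7096, 2013.

\bibitem{Sam} A.~Samorodnitsky, ``Low-degree tests at large distances,'' in \emph{Proc. STOC}, 2007, pp. 506--515.

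\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, no.~4, pp. 603--639, 2010.

\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, pp. 385--403, 2008.

\bibitem{LEG} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, pp. 6967--6978, 2018.

\end{thebibliography}
\end{document}
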